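\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dir}{\Gamma_{\mathrm{Dir}}}
\newcommand{\A}{A^\alpha_{p,q}}
\newcommand{\BPsi}{B^\alpha_{\Psi,q}(L_p(\Gamma))}
\newcommand{\BPhi}{B^\alpha_{\Phi,q}(L_p(\Gamma))}
\newcommand{\Bcl}{\mathcal{B}^\alpha_{p,q}(\Gamma)}
\newcommand{\tpsi}{\widetilde{\psi}}

\title{Sharp change of basis embeddings and an intrinsic description of Besov-type spaces on patchwise smooth manifolds}
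\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Besov-type spaces $\BPsi$ of Dahlke and Weimar are defined through expansions in a wavelet basis $\Psi$ on a patchwise smooth manifold $\Gamma$. For spline wavelets and all admissible parameters we determine exactly how these spaces depend on $\Psi$. Bases of the same order always generate the same space. Bases of different orders do so if and only if $\alpha<\min\{D,D-1+1/p\}$, where $D$ is the smaller order. Precisely in this range, a basis of order $D$ generates the space of functions which have classical Besov regularity on each patch and satisfy a matching condition at the interfaces. All one-sided change of basis embeddings are characterized as well. No assumption on the regularity or the support of the dual wavelets is needed. The results extend a theorem of Weimar for $p\le2$ and correct its range for $p>2$.
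\end{abstract}

\section{Motivation and background}

The convergence rates of adaptive wavelet methods are governed by Besov regularity. On a manifold $\Gamma$ which is only patchwise smooth, such as the boundary of a polyhedron, Besov spaces of high order cannot be defined by charts. Dahlke and Weimar \cite{DW15} therefore fixed a wavelet basis $\Psi$ and defined $\BPsi$ by the decay of the expansion coefficients. These spaces have been used to analyze adaptive boundary element methods \cite{DW15,DHUW18}. Their definition raises two questions. To what extent do they depend on $\Psi$? And which functions do they contain?

The best answer to the first question known to us is due to Weimar \cite{W}. It concerns three constructions based on B-splines:
\begin{itemize}[itemsep=0pt]
\item[1.)] the composite wavelets $\Psi_{\mathrm{DS}}$ of Dahmen and Schneider \cite{DS99},
\item[2.)] their modification $\Psi_{\mathrm{HS}}$ by Harbrecht and Stevenson \cite{HS06},
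\item[3.)] the bases $\Psi_{\mathrm{CTU}}$ of Canuto, Tabacco, and Urban \cite{CTU99,CTU00}.
\end{itemize}
Let $D^\Psi$ denote the order of the primal splines. Theorem 4.3 in \cite{W} asserts that $\BPsi=\BPhi$ for two such bases if
\begin{equation}\label{eq:old}
\alpha<\min\{D^\Psi,D^\Phi\}-1/2,
\end{equation}
provided that the orders and the Sobolev regularities of all primal and dual generators exceed $d/2$, where $d=\dim\Gamma$. This proviso excludes, for example, piecewise linear wavelets when $d\ge3$.

We answer both questions for a class of bases which contains these three, and for all parameters for which the spaces are defined. Our main result, Theorem~\ref{thm:main}, states that
\[
\BPsi=\BPhi\quad\Longleftrightarrow\quad D^\Psi=D^\Phi\ \text{ or }\ \alpha<\min\{D,\,D-1+1/p\},
\]
where $D=\min\{D^\Psi,D^\Phi\}$. It also characterizes each of the two embeddings separately. All conditions involving $d/2$ disappear. For $p<2$ the range is larger than \eqref{eq:old}. For $p>2$ and different orders it is smaller, so the assertion in \cite{W} has to be corrected there; see Remark~\ref{rem:correction}. Theorem~\ref{thm:intrinsic} describes the spaces without wavelets, including the critical smoothness $\alpha=1/p$.

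Several ideas that we use are classical. DeVore and Popov \cite{DP88} characterized Besov spaces on a cube by dyadic spline approximation in the range $\alpha<\min\{D,D-1+1/p\}$. The passage between wavelet coefficients and approximation spaces is well known under support and integrability assumptions on the dual functions \cite[Ch.~3]{Coh03}. Patchwise descriptions of function spaces go back to Ciesielski and Figiel \cite{CF83} and are also used in \cite{CTU99,DS99}. Finite element approximation spaces beyond the Besov range are studied in \cite{Osw94,Gan17}, and piecewise constants in \cite{GSU}. Our contribution is the exact classification on patchwise smooth manifolds, with all limiting cases and with hypotheses on the primal system only.

The paper is organized as follows. Section~\ref{sect:splines} deals with spline approximation spaces. There we identify the matching conditions and compare splines of different orders. In Section~\ref{sect:wavelets} we show that the dual wavelets automatically have some decay and regularity, and we deduce that $\BPsi$ is a spline approximation space. Section~\ref{sect:change} contains the main theorems. Auxiliary assertions and technical proofs are collected in the appendix (Section~\ref{sect:appendix}).

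\medskip
\textbf{Notation:} We write $a\lesssim b$ if $a\le cb$ with a constant $c$ that does not depend on the levels, indices, and functions involved, and $a\sim b$ if $a\lesssim b\lesssim a$. Further, $\|\cdot\|_p$ is the quasi-norm of $L_p(\Gamma)$, $t_+:=\max\{t,0\}$, and $\mu:=\min\{1,p\}$, so that $\|\cdot\|_p^\mu$ is subadditive. Equalities of spaces include the equivalence of their quasi-norms.

\section{Spline approximation spaces}\label{sect:splines}

Throughout this section $\alpha>0$, $0<p<\infty$, and $0<q\le\infty$.

\subsection{Geometry and spline spaces}\label{sect:geometry}

Let $\Gamma$ be a compact, connected, $d$-dimensional manifold in Euclidean space, with or without boundary. As in \cite[Sect.~3.1]{W}, it is a union of patches $\Gamma_i=\kappa_i(\square)$, $i=1,\dots,N$, where $\square:=[0,1]^d$. We only need the $\kappa_i$ to be bi-Lipschitz. Two different patches are either disjoint or meet in a common face of lower dimension, on which $\kappa_{i'}^{-1}\circ\kappa_i$ is the restriction of a symmetry of $\square$. Faces of dimension $d-1$ are called \emph{facets}. To allow for boundary conditions we fix a union $\Dir\subseteq\partial\Gamma$ of facets, which may be empty.

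We equip $\Gamma$ with the geodesic distance $\varrho$ and with the measure obtained by transporting Lebesgue measure to each patch. Thus the inner product $\langle\cdot,\cdot\rangle$ of $L_2(\Gamma)$ is the patchwise one of \cite{DS99,W}. Polynomials and derivatives on a patch always refer to the coordinates given by $\kappa_i$.

The images of the dyadic cubes of side length $2^{-j}$ are the \emph{cells} of level $j$. They form the set $\T_j$, and $\Sigma_j$ is the union of their boundaries. A ball of radius $R2^{-j}$ meets $\lesssim(1+R)^d$ cells of level $j$. We will often use that polynomials $P$ of bounded degree satisfy
\begin{equation}\label{eq:markov}
\|\partial^\nu P\|_{L_r(K)}\lesssim 2^{j|\nu|}\,2^{jd(1/p-1/r)}\|P\|_{L_p(K)},\qquad K\in\T_j,\quad 0<r\le\infty.
\end{equation}

For $D\in\N$ let $\Sb^D_j$ consist of all functions which, on every patch, are tensor product splines of order $D$ (degree $D-1$) with simple knots in $2^{-j}\Z$. For $D\ge2$ we put
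\[
S^D_j:=\{s\in\Sb^D_j : s\text{ is continuous on }\Gamma\text{ and vanishes on }\Dir\}.
\]
Moreover, $S^1_j:=\Sb^1_j$, and all these spaces are $\{0\}$ for $j<0$.

We recall some facts on B-splines; see \cite{Sch07}. Let $D\ge2$, and use on each patch the tensor product B-splines with $D$-fold boundary knots. They are indexed by their Greville points, which form a grid that is invariant under the symmetries of $\square$. So $s\in\Sb^D_j$ has coefficients $c_{i,y}$, where $y$ runs through the images of the Greville points in $\Gamma_i$. By local linear independence and scaling,
\begin{equation}\label{eq:stable}
\|s\|_p^p\sim2^{-jd}\sum_{i,y}|c_{i,y}|^p .
\end{equation}
The restriction of $s|_{\Gamma_i}$ to a face is the spline on that face whose coefficients are the $c_{i,y}$ with $y$ in the face. Hence $s\in S_j^D$ if and only if $c_{i,y}$ does not depend on $i$ and vanishes for $y\in\Dir$. In particular, the $L_2$-normalized glued B-splines form a Riesz basis of $S^D_j$, uniformly in $j$, with supports of diameter $\lesssim2^{-j}$. For $D=1$ the same is true of the normalized indicator functions of the cells.

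\begin{defi}
For a nested sequence $X=(X_j)_{j\in\N_0}$ of finite-dimensional subspaces of $L_p(\Gamma)$ let $E(u,X_j):=\min_{s\in X_j}\|u-s\|_p$. The space $\A(X)$ consists of all $u\in L_p(\Gamma)$ with
\[
\|u\mid\A(X)\|:=\|u\|_p+\big\|\big(2^{j\alpha}E(u,X_j)\big)_{j}\big\|_{\ell_q}<\infty .
\]
\end{defi}

Let $B^\alpha_{p,q}(\square)$ be the classical Besov space, defined by moduli of smoothness. By \cite[Thm.~5.1]{DP88},
\begin{equation}\label{eq:DP}
\A(\Sb^D)=\{u: u\circ\kappa_i\in B^\alpha_{p,q}(\square)\text{ for all }i\}\qquad\text{if}\quad\alpha<\min\{D,D-1+1/p\}.
\end{equation}

\subsection{Matching conditions}

Let $\F$ be the set of facets which belong to two patches or lie in $\Dir$. Suppose $F=\Gamma_i\cap\Gamma_{i'}\in\F$. After composing $\kappa_i$ and $\kappa_{i'}$ with symmetries of $\square$, we may assume that $x'\mapsto\kappa_i(x',0)=\kappa_{i'}(x',0)$ parametrizes $F$. We then define a function on $\square$ by
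\[
[u]_F:=u\circ\kappa_i-u\circ\kappa_{i'} .
\]
For $F\subseteq\Dir$ the second term is omitted. For a family $h=(h_F)_{F\in\F}$ of functions on $\square$ put
\[
\|h\|_{(j)}:=\Big(\sum_{F\in\F}2^j\int_{\{x\in\square:\,x_d<2^{-j}\}}|h_F(x)|^p\,dx\Big)^{1/p},\qquad J_j(u):=\|[u]\|_{(j)} .
\]

\begin{defi}\label{def:matching}
A function $u\in L_p(\Gamma)$ satisfies the \emph{matching condition} \textup{(M)} if one of the following holds:
\begin{itemize}[itemsep=0pt]
\item[$\bullet$)] $\alpha<1/p$,
\item[$\bullet$)] $\alpha=1/p$ and $(J_j(u))_j\in\ell_q$,
\item[$\bullet$)] $\alpha>1/p$ and $J_j(u)\to0$ as $j\to\infty$.
\end{itemize}
We set $|u|_{\mathrm M}:=\|(J_j(u))_j\|_{\ell_q}$ if $\alpha=1/p$, and $|u|_{\mathrm M}:=0$ otherwise.
\end{defi}

Note that (M) does not involve $D$. The jumps of a patchwise spline $s$ are measured by
\[
\theta(s):=\Big(\sum_{F\in\F}\int_{[0,1]^{d-1}}|[s]_F(x',0)|^p\,dx'\Big)^{1/p}.
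\]
The next lemma shows that faces of dimension less than $d-1$ impose no further conditions. It is proved in Section~\ref{sect:proofs}.

\begin{lemma}\label{lem:glue}
For $D\ge2$ and $s\in\Sb_j^D$ we have $E(s,S^D_j)\sim2^{-j/p}\theta(s)$. In particular, $\theta(s)\lesssim2^{j/p}\|s\|_p$.
\end{lemma}

\begin{theorem}\label{thm:matching}
Let $D\ge2$. Then $u\in\A(S^D)$ if and only if $u\in\A(\Sb^D)$ and $u$ satisfies \textup{(M)}. In this case $\|u\mid\A(S^D)\|\sim\|u\mid\A(\Sb^D)\|+|u|_{\mathrm M}$.
\end{theorem}

\begin{proof}
\emph{Step 1 (reduction to jumps).}
Since $S_j^D\subseteq\Sb_j^D$, we may assume that $u\in\A(\Sb^D)$. Let $s_j\in\Sb_j^D$ be a best approximation to $u$, let $s_{-1}:=0$, and put
\[
e_j:=\|u-s_j\|_p,\quad \theta_j:=\theta(s_j),\quad g_j:=s_j-s_{j-1},\quad x_j:=2^{j\alpha}\|g_j\|_p .
\]
Then $\|(x_j)\|_{\ell_q}\lesssim\|u\mid\A(\Sb^D)\|$. We have $e_j\le E(u,S_j^D)$, and $E(u,S_j^D)^\mu$ differs from $E(s_j,S_j^D)^\mu$ by at most $e_j^\mu$. So Lemma~\ref{lem:glue} gives $E(u,S_j^D)\sim e_j+2^{-j/p}\theta_j$, that is,
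\begin{equation}\label{eq:reduction}
\|u\mid\A(S^D)\|\sim\|u\mid\A(\Sb^D)\|+\Theta,\qquad\Theta:=\big\|\big(2^{j(\alpha-1/p)}\theta_j\big)_j\big\|_{\ell_q}.
\end{equation}
The same lemma yields $\theta(g_k)\lesssim2^{k(1/p-\alpha)}x_k$.

\emph{Step 2 (case $\alpha<1/p$).}
From $s_j=\sum_{k\le j}g_k$ we obtain
\[
\big(2^{j(\alpha-1/p)}\theta_j\big)^\mu\lesssim\sum_{k\le j}\big(2^{-(j-k)(1/p-\alpha)}x_k\big)^\mu .
\]
Hence $\Theta\lesssim\|(x_k)\|_{\ell_q}$ by Lemma~\ref{lem:hardy}, and the claim follows.

\emph{Step 3 (comparison of $\theta_j$ and $J_j(u)$).}
Write $h^0(x):=h(x',0)$. Then $\theta_j=\|[s_j]^0\|_{(j)}$ and
\[
[u]-[s_j]^0=[u-s_j]+\sum_{k\le j}\big([g_k]-[g_k]^0\big).
\]
Clearly $\|[u-s_j]\|_{(j)}\lesssim2^{j/p}e_j$. Let $k\le j$, and let $K$ be a dyadic cube of level $k$ touching $\{x_d=0\}$. By \eqref{eq:markov},
\[
|[g_k]_F(x)-[g_k]_F(x',0)|\lesssim2^{k-j}\,2^{kd/p}\|[g_k]_F\|_{L_p(K)}\qquad\text{for }x\in K,\ x_d<2^{-j}.
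\]
These points form a set of measure $2^{-j}2^{-k(d-1)}$. Summation over $K$ and $F$ gives $\|[g_k]-[g_k]^0\|_{(j)}\lesssim2^{k-j}2^{k/p}\|g_k\|_p$. Consequently,
\begin{equation}\label{eq:compare}
|J_j(u)^\mu-\theta_j^\mu|\lesssim z_j^\mu:=(2^{j/p}e_j)^\mu+\sum_{k\le j}\big(2^{k-j}\,2^{k(1/p-\alpha)}x_k\big)^\mu .
\end{equation}

\emph{Step 4 (case $\alpha\ge1/p$).}
If $\alpha=1/p$, then $\|(z_j)\|_{\ell_q}\lesssim\|u\mid\A(\Sb^D)\|$ by Lemma~\ref{lem:hardy}. So the claim follows from \eqref{eq:reduction} and \eqref{eq:compare}.

If $\alpha>1/p$, then $z_j\to0$, so (M) is equivalent to $\theta_j\to0$. This holds if $\Theta<\infty$. Conversely, let $\theta_n\to0$. Letting $n\to\infty$ in $\theta_j^\mu\le\theta_n^\mu+\sum_{j<k\le n}\theta(g_k)^\mu$ gives
\[
\big(2^{j(\alpha-1/p)}\theta_j\big)^\mu\lesssim\sum_{k>j}\big(2^{-(k-j)(\alpha-1/p)}x_k\big)^\mu .
\]
Thus $\Theta\lesssim\|(x_k)\|_{\ell_q}$, again by Lemma~\ref{lem:hardy}.
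\end{proof}

\begin{remark}
For $\alpha>1/p$ the restrictions of $s_j|_{\Gamma_i}$ to a facet converge in $L_p$, and the limit is the trace of $u|_{\Gamma_i}$. By Step 4, (M) says that the traces agree on common facets and vanish on $\Dir$. For $\alpha=1/2$ and $p=q=2$, (M) is the condition $\int_\square|[u]_F|^2x_d^{-1}\,dx<\infty$ known from the Lions--Magenes space $H^{1/2}_{00}$ \cite{LM72}.\hfill$\square$
\end{remark}

\subsection{Splines of different orders}

For $D\ne D'$ define
\begin{equation}\label{eq:beta}
\beta(D,D'):=\begin{cases}D-1+1/p,&D<D',\\ D',&D>D'.\end{cases}
\end{equation}
This is the exact rate at which splines of order $D'$ approximate splines of order $D$. In the first case the obstruction comes from the knots, and in the second from the polynomial degree. The following lemma makes this precise; see Section~\ref{sect:proofs} for the proof.

\begin{lemma}\label{lem:rate}
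Let $D\ne D'$ and $\beta=\beta(D,D')$.
\begin{itemize}[itemsep=0pt]
\item[(i)] For $g\in\Sb^D_k$ and $j\ge k$ we have $E(g,\Sb_j^{D'})\lesssim2^{-(j-k)\beta}\|g\|_p$.
\item[(ii)] Let $\varphi$ be the tensor product cardinal B-spline of order $D$ with support $[0,D]^d$. Then $\|\varphi-s\|_{L_p([-1,D]^d)}\gtrsim2^{-l\beta}$ for all $l\in\N_0$ and all tensor product splines $s$ of order $D'$ with simple knots in $2^{-l}\Z$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:orders}
Let $D\ne D'$ and $\beta=\beta(D,D')$. If $\alpha<\beta$, then $\A(S^D)\hookrightarrow\A(S^{D'})$. If $\alpha\ge\beta$, then $\A(S^D)\not\subseteq\A(S^{D'})$.
\end{theorem}

\begin{proof}
\emph{Step 1 (case $\alpha<\beta$).}
Let $u=\sum_kg_k$ with $g_k\in\Sb_k^D$, and put $x_k:=2^{k\alpha}\|g_k\|_p$. Lemma~\ref{lem:rate}(i) gives
\[
\big(2^{j\alpha}E(u,\Sb_j^{D'})\big)^\mu\lesssim\sum_{k\le j}\big(2^{-(j-k)(\beta-\alpha)}x_k\big)^\mu+\sum_{k>j}\big(2^{-(k-j)\alpha}x_k\big)^\mu .
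\]
By Lemmas~\ref{lem:hardy} and~\ref{lem:series}, $\A(\Sb^D)\hookrightarrow\A(\Sb^{D'})$. If $D,D'\ge2$, the claim follows from Theorem~\ref{thm:matching}, since the matching condition is the same for both orders. If $D'=1$, nothing has to be matched in the target space. If $D=1$, then $\alpha<1/p$, and (M) is void.

\emph{Step 2 (case $\alpha\ge\beta$).}
We work in the coordinates of one patch. Choose $k_0$ with $2^{k_0}>2D+3$. For $k\ge k_0$ the cubes $\Omega_k:=2^{-k}[D+2,2D+3]^d$ are pairwise disjoint and lie in the interior of $\square$. The function
\[
g_k(x):=2^{kd/p}\varphi(2^kx-a),\qquad a:=(D+3,\dots,D+3),
\]
is supported in $\Omega_k$. Extended by zero, it belongs to $S_k^D$, and $\|g_k\|_p\sim1$. Hence $u:=\sum_{k\ge k_0}c_k2^{-k\alpha}g_k$ lies in $\A(S^D)$ for all $(c_k)\in\ell_q$, by Lemma~\ref{lem:series}. On the other hand, applying Lemma~\ref{lem:rate}(ii) after rescaling on each $\Omega_k$ with $k\le j$, we find
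\[
\big(2^{j\alpha}E(u,S_j^{D'})\big)^p\gtrsim\sum_{k=k_0}^j|c_k|^p\,2^{(j-k)(\alpha-\beta)p}\ge\sum_{k=k_0}^j|c_k|^p .
\]
If $q<\infty$, take $(c_k)=(1,0,0,\dots)$. If $q=\infty$, take $(c_k)=(1,1,1,\dots)$. In both cases $u\notin\A(S^{D'})$.
\end{proof}

\section{Besov-type spaces based on spline wavelets}\label{sect:wavelets}

\subsection{Spline wavelet bases and the associated spaces}

\begin{defi}\label{def:basis}
A system $\Psi=\{\psi_{j,\xi}:j\in\N_0,\ \xi\in\nabla_j\}$ is a \emph{spline wavelet basis of order $D=D^\Psi$} if there are $C>0$, $m\in\N$, and points $y_{j,\xi}\in\Gamma$ with the following properties.
\begin{enumerate}[label=\textup{(W\arabic*)},itemsep=0pt]
\item $\Psi$ is a Riesz basis of $L_2(\Gamma)$.
\item $\psi_{j,\xi}$ is supported in the ball $U_{j,\xi}$ of radius $C2^{-j}$ around $y_{j,\xi}$. Each cell of level $j$ contains $y_{j,\xi}$ for at most $C$ indices $\xi\in\nabla_j$.
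\item The spaces $V_j:=\operatorname{span}\{\psi_{k,\eta}:k<j\}$ satisfy $S^D_{j-m}\subseteq V_j\subseteq S^D_{j+m}$ for $j\in\N_0$.
\item $\int_\Gamma\psi_{j,\xi}=0$ whenever $U_{j,\xi}\cap\Sigma_0=\emptyset$.
\end{enumerate}
\end{defi}

The dual Riesz basis is denoted by $\{\tpsi_{j,\xi}\}$. We assume nothing further about it. The next lemma is verified in Section~\ref{sect:proofs}.

\begin{lemma}\label{lem:examples}
The Riesz bases $\Psi_{\mathrm{DS}}$, $\Psi_{\mathrm{HS}}$, and $\Psi_{\mathrm{CTU}}$ built from B-splines of order $D$ are spline wavelet bases of order $D$, whatever their dual order.
\end{lemma}

For $a=(a_\xi)_{\xi\in\nabla_j}$ and $u\in L_2(\Gamma)$ we write
\[
W_ja:=\sum_{\xi\in\nabla_j}a_\xi\psi_{j,\xi},\qquad\Lambda_ju:=\big(\langle u,\tpsi_{j,\xi}\rangle\big)_{\xi\in\nabla_j},\qquad|a|_{j,p}:=2^{jd(1/2-1/p)}\|a\|_{\ell_p}.
\]
By (W1), (W3), and \eqref{eq:markov} we have $|\psi_{j,\xi}|\lesssim2^{jd/2}$. Together with (W2) this gives
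\begin{equation}\label{eq:synthesis}
\|W_ja\|_p\lesssim|a|_{j,p},\qquad0<p\le\infty .
\end{equation}

\begin{defi}[{\cite[Def.~3.5]{W}}]
Let $0<p<\infty$ and $0<q\le\infty$. The tuple $(\alpha,p,q)$ is \emph{admissible} if $\alpha>d(1/p-1/2)_+$, or if $\alpha=d(1/p-1/2)_+$ and $q\le2$. For such tuples, $\BPsi$ is the space of all $u\in L_2(\Gamma)$ with
\[
\|u\mid\BPsi\|:=\big\|\big(2^{j\alpha}|\Lambda_ju|_{j,p}\big)_j\big\|_{\ell_q}<\infty .
\]
\end{defi}

Since $\|a\|_{\ell_2}\lesssim2^{jd(1/p-1/2)_+}|a|_{j,p}$, these spaces are continuously embedded in $L_2(\Gamma)$.

\subsection{Decay and regularity of the dual system}

Let $\Pi_k$ be the orthogonal projector onto the piecewise constants $\Sb_k^1$, and let $\Delta_k:=\Pi_k-\Pi_{k-1}$ for $k\in\N_0$, with $\Pi_{-1}=0$.

\begin{prop}\label{prop:dual}
For every spline wavelet basis there are $\varepsilon,c>0$ and $r\in(2,\infty)$ such that the following holds.
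\begin{itemize}[itemsep=0pt]
\item[(i)] As operators between $\ell_2(\nabla_j)$ and $L_2(\Gamma)$, both $\Delta_kW_j$ and $\Lambda_j\Delta_k$ have norm $\lesssim2^{-\varepsilon|j-k|}$.
\item[(ii)] For $\xi\in\nabla_j$ and $K\in\T_j$,
\[
\|\tpsi_{j,\xi}\|_{L_r(K)}\lesssim2^{jd(1/2-1/r)}\exp\big(-c\,2^j\varrho(y_{j,\xi},K)\big).
\]
\end{itemize}
\end{prop}

The proof adapts two standard arguments for the decay of inverse matrices \cite{DMS84,Jaf90}. For compactly supported refinable functions, a gain of regularity over $L_2$ is known from \cite{Vil92}.

\begin{proof}
\emph{Step 1 (primal wavelets).}
We show that
\begin{equation}\label{eq:primal}
\|\Delta_kW_j\|\lesssim2^{-|j-k|/2}.
\end{equation}
The function $w:=W_ja$ is a polynomial on each cell of level $j+m+1$. For $k>j+m+1$, Poincar\'e's inequality and \eqref{eq:markov} thus give $\|\Delta_kw\|_2\le\|w-\Pi_{k-1}w\|_2\lesssim2^{j-k}\|a\|_{\ell_2}$. For $j<k\le j+m+1$ the bound is trivial.

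Let $k\le j$. If $U_{j,\xi}$ misses $\Sigma_k$, then this connected set lies in one cell of level $k$, and $\Pi_k\psi_{j,\xi}=0$ by (W4). Let $w'$ be the sum of the remaining terms of $w$. Within each $K\in\T_k$ it is supported in a boundary layer of measure $\lesssim2^{k-j}|K|$. The Cauchy--Schwarz inequality yields
\[
\|\Delta_kw\|_2\le\|\Pi_kw\|_2=\|\Pi_kw'\|_2\lesssim2^{(k-j)/2}\|w'\|_2\lesssim2^{(k-j)/2}\|a\|_{\ell_2}.
\]

\emph{Step 2 (decay across levels).}
The Gramian $G$ of $\Psi$ is boundedly invertible on $\ell_2$. By \eqref{eq:primal}, its blocks $G_{kl}=W_k^*W_l=\sum_n(\Delta_nW_k)^*\Delta_nW_l$ have norm $\lesssim2^{-|k-l|/4}$. For $j,n\in\N_0$ let $Z$ be the diagonal operator which multiplies level $k$ by $2^{\varepsilon\min\{|k-j|,n\}}$. Then, uniformly in $j$ and $n$,
\[
\|ZGZ^{-1}-G\|\lesssim\sum_{\nu\in\Z}\big(2^{\varepsilon|\nu|}-1\big)2^{-|\nu|/4}\longrightarrow0\qquad(\varepsilon\to0).
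\]
So we can fix $\varepsilon\in(0,1/4)$ such that $\|ZG^{-1}Z^{-1}\|\le2\|G^{-1}\|$ for all $j$ and $n$.

Let $a$ be supported on level $j$, and let $b=(b_l)_l:=G^{-1}a$. Since $Za=a$, we get $\|Zb\|_{\ell_2}\lesssim\|a\|_{\ell_2}$. Letting $n\to\infty$ shows that $\|b_l\|_{\ell_2}\lesssim2^{-\varepsilon|l-j|}\|a\|_{\ell_2}$. By biorthogonality, $\Lambda_j^*a=\sum_\xi a_\xi\tpsi_{j,\xi}=\sum_lW_lb_l$. Hence
\[
\|\Delta_k\Lambda_j^*a\|_2\lesssim\sum_l2^{-|k-l|/2}\,2^{-\varepsilon|l-j|}\|a\|_{\ell_2}\lesssim2^{-\varepsilon|k-j|}\|a\|_{\ell_2}.
\]
Passing to the adjoint completes the proof of (i).

\emph{Step 3 (decay in space).}
Fix $j$. Let $\mathcal G$ be the family consisting of the normalized B-spline basis of $S^D_{j-m}$ and of all $\psi_{k,\eta}$ with $k\ge j-2m$. It is a frame for $L_2(\Gamma)$ with bounds $c_1<c_2$ independent of $j$. The upper bound is clear. For the lower bound, note that the omitted wavelets lie in $S^D_{j-m}$ by (W3). So if $P$ is the orthogonal projector onto this space, then
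\[
\sum_{k<j-2m}\sum_{\eta\in\nabla_k}|\langle f,\psi_{k,\eta}\rangle|^2\lesssim\|Pf\|_2^2\lesssim\sum_{g\in\mathcal G}|\langle f,g\rangle|^2 ,
\]
and (W1) gives the lower bound.

Let $Rf:=\sum_{g\in\mathcal G}\langle f,g\rangle g$ be the frame operator. Since $\tpsi_{j,\xi}$ is orthogonal to $V_j\supseteq S^D_{j-m}$, we have $R\tpsi_{j,\xi}=\psi_{j,\xi}$. Therefore
\[
\tpsi_{j,\xi}=c_2^{-1}\sum_{n=0}^\infty(\mathrm{Id}-R/c_2)^n\psi_{j,\xi}.
\]
The $n$th term has norm $\lesssim(1-c_1/c_2)^n$. All members of $\mathcal G$ have supports of diameter $\lesssim2^{-j}$, so this term is supported within distance $\lesssim(n+1)2^{-j}$ of $y_{j,\xi}$. This proves the estimate in (ii) with $2$ in place of $r$.

\emph{Step 4 (integrability).}
Choose $r_0\in(2,\infty)$ with $d(1/2-1/r_0)<\varepsilon$. By (i) and \eqref{eq:markov},
\[
\|\tpsi_{j,\xi}\|_{r_0}\le\sum_k\|\Delta_k\tpsi_{j,\xi}\|_{r_0}\lesssim\sum_k2^{kd(1/2-1/r_0)}\,2^{-\varepsilon|k-j|}\lesssim2^{jd(1/2-1/r_0)}.
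\]
For any $r\in(2,r_0)$, H\"older's inequality on $K$ combines this with Step 3 to give (ii), with a smaller $c$.
\end{proof}

\begin{corollary}\label{cor:analysis}
Let $t\in(1,2)$ be the exponent conjugate to $r$, let $0<p<\infty$, and put $\sigma:=d(1/p-1/t)_+$. For $g\in S_k^D$ we have $\Lambda_jg=0$ if $k\le j-m$, and
\[
|\Lambda_jg|_{j,p}\lesssim2^{(k-j)\sigma}\|g\|_p\qquad\text{if }k>j-m.
\]
Moreover, $|\Lambda_jf|_{j,\infty}\lesssim\|f\|_\infty$ for all $f\in L_\infty(\Gamma)$.
\end{corollary}

\begin{proof}
The first claim follows from (W3). Every positive power of $\exp(-c2^j\varrho(y_{j,\xi},K))$ has uniformly bounded sums over $\xi\in\nabla_j$ and over $K\in\T_j$. So the matrix with these entries is bounded on $\ell_p$ for all $0<p\le\infty$. Hence H\"older's inequality and Proposition~\ref{prop:dual}(ii) give
\[
|\Lambda_jf|_{j,p}\lesssim2^{jd(1/t-1/p)}\big\|\big(\|f\|_{L_t(K)}\big)_{K\in\T_j}\big\|_{\ell_p},\qquad0<p\le\infty.
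\]
If $p\ge t$, the right-hand side is at most $\|f\|_p$. If $p<t$, we apply \eqref{eq:markov} on the cells of level $l:=\max\{j,k\}\le k+m$ and use $\ell_p\hookrightarrow\ell_t$. This gives $\|g\|_{L_t(K)}\lesssim2^{l\sigma}\|g\|_{L_p(K)}$, and the claim follows.
\end{proof}

\subsection{Characterization by spline approximation}

\begin{theorem}\label{thm:approx}
Let $\Psi$ be a spline wavelet basis of order $D$, and let $(\alpha,p,q)$ be admissible.
\begin{itemize}[itemsep=0pt]
\item[(i)] If $\alpha>0$, then $\BPsi=\A(S^D)$.
\item[(ii)] If $\alpha=0$, then $\|u\mid\BPsi\|\sim\|(\|\Delta_ku\|_p)_k\|_{\ell_q}$ for all $u\in L_2(\Gamma)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1 (case $\alpha>0$).}
Let $u\in\BPsi$. Then $u=\sum_jW_j\Lambda_ju$ in $L_2(\Gamma)$, and the $j$th term belongs to $S^D_{j+m+1}$. By \eqref{eq:synthesis} the series also converges in $L_p(\Gamma)$, and Lemma~\ref{lem:series} gives $\BPsi\hookrightarrow\A(S^D)$.

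Conversely, let $u=\sum_kg_k$ in $L_p(\Gamma)$, where $g_k\in S_k^D$ and the numbers $x_k:=2^{k\alpha}\|g_k\|_p$ form a sequence in $\ell_q$. Since $t<2$, admissibility and $\alpha>0$ imply $\alpha>\sigma$. This includes the limiting case $\alpha=d(1/p-1/2)$. For a finite sum $v=\sum_{k\in I}g_k$, Corollary~\ref{cor:analysis} yields
\[
\big(2^{j\alpha}|\Lambda_jv|_{j,p}\big)^\mu\lesssim\sum_{k\in I,\ k>j-m}\big(2^{-(k-j)(\alpha-\sigma)}x_k\big)^\mu .
\]
By Lemma~\ref{lem:hardy},
\begin{equation}\label{eq:finite}
\|v\mid\BPsi\|\lesssim\|(x_k)_{k\in I}\|_{\ell_q}.
\end{equation}
It remains to pass to the limit. If $q<\infty$, then \eqref{eq:finite} and $\BPsi\hookrightarrow L_2(\Gamma)$ show that $\sum_kg_k$ converges in $L_2(\Gamma)$. If $q=\infty$, then $\alpha>d(1/p-1/2)_+$, and the same follows from $\|g_k\|_2\lesssim2^{kd(1/p-1/2)_+}\|g_k\|_p$. Thus $u\in L_2(\Gamma)$, and the wavelet coefficients of the partial sums converge to those of $u$. Now \eqref{eq:finite}, Fatou's lemma, and Lemma~\ref{lem:series} prove (i).

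\emph{Step 2 (case $\alpha=0$).}
Here $2\le p<\infty$. With respect to $|\cdot|_{j,\infty}$ and $\|\cdot\|_\infty$, the operators $\Delta_kW_j$ and $\Lambda_j\Delta_k$ are uniformly bounded, by \eqref{eq:synthesis} and Corollary~\ref{cor:analysis}. By Proposition~\ref{prop:dual}(i) and the Riesz--Thorin theorem, their norms with respect to $|\cdot|_{j,p}$ and $\|\cdot\|_p$ are $\lesssim2^{-2\varepsilon|j-k|/p}$. Hence (ii) follows from Lemma~\ref{lem:hardy} and the identities
\[
\Lambda_ju=\sum_k(\Lambda_j\Delta_k)\Delta_ku,\qquad\Delta_ku=\sum_j(\Delta_kW_j)\Lambda_ju .\qedhere
\]
\end{proof}

\section{Change of basis embeddings}\label{sect:change}

We first compare $\BPsi$ with a space whose definition involves neither wavelets nor splines.

\begin{defi}
For admissible $(\alpha,p,q)$ let $\Bcl$ consist of all $u$ which satisfy the matching condition \textup{(M)} of Definition~\ref{def:matching} and $u\circ\kappa_i\in B^\alpha_{p,q}(\square)$ for all $i$. Its quasi-norm is $\sum_i\|u\circ\kappa_i\mid B^\alpha_{p,q}(\square)\|+|u|_{\mathrm M}$. For $\alpha=0$ the condition \textup{(M)} is void, and $B^0_{p,q}(\square)$ is the restriction of the Fourier-analytic Besov space to the open cube.
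\end{defi}

\begin{theorem}\label{thm:intrinsic}
Let $\Psi$ be a spline wavelet basis of order $D$, and let $(\alpha,p,q)$ be admissible. Then
\begin{align*}
\BPsi\hookrightarrow\Bcl&\quad\Longleftrightarrow\quad\alpha<D-1+1/p,\\
\Bcl\hookrightarrow\BPsi&\quad\Longleftrightarrow\quad\alpha<D .
\end{align*}
In particular, $\BPsi=\Bcl$ if and only if $\alpha<\min\{D,D-1+1/p\}$.
\end{theorem}

\begin{proof}
Let $\alpha>0$, and choose an integer $D'>\max\{D,\alpha+1\}$. By \eqref{eq:DP} and Theorem~\ref{thm:matching} we have $\Bcl=\A(S^{D'})$, while $\BPsi=\A(S^D)$ by Theorem~\ref{thm:approx}(i). Now apply Theorem~\ref{thm:orders} in both directions.

Let $\alpha=0$, so that $p\ge2$ and $q\le2$. For $1<p<\infty$ and $q<\infty$ the space $B^0_{p,q}(\square)$ consists of the Haar series for which $\|(\|\Delta_ku\|_p)_k\|_{\ell_q}$ is finite, and this is an equivalent quasi-norm \cite[Thms.~2.13 and 2.26]{Tri10}. For our parameters these series converge in $L_2$. So the two spaces coincide by Theorem~\ref{thm:approx}(ii).
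\end{proof}

We come to the main result. By Lemma~\ref{lem:examples} it applies to all $\Psi,\Phi\in\{\Psi_{\mathrm{DS}},\Psi_{\mathrm{HS}},\Psi_{\mathrm{CTU}}\}$.

\begin{theorem}\label{thm:main}
Let $\Psi$ and $\Phi$ be spline wavelet bases on $\Gamma$, for the same patches and boundary conditions, and let $(\alpha,p,q)$ be admissible. Then $\BPsi\hookrightarrow\BPhi$ if and only if one of the following conditions holds:
\begin{itemize}[itemsep=0pt]
\item[$\bullet$)] $D^\Psi=D^\Phi$,
\item[$\bullet$)] $D^\Psi<D^\Phi$ and $\alpha<D^\Psi-1+1/p$,
\item[$\bullet$)] $D^\Psi>D^\Phi$ and $\alpha<D^\Phi$.
\end{itemize}
In all other cases even the inclusion of sets fails. Consequently, with $D:=\min\{D^\Psi,D^\Phi\}$,
\[
\BPsi=\BPhi\quad\Longleftrightarrow\quad D^\Psi=D^\Phi\ \text{ or }\ \alpha<\min\{D,\,D-1+1/p\}.
\]
\end{theorem}

\begin{proof}
For $\alpha>0$ combine Theorem~\ref{thm:approx}(i) with Theorem~\ref{thm:orders}. For $\alpha=0$ one of the three conditions always holds, and the spaces coincide by Theorem~\ref{thm:approx}(ii).
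\end{proof}

Inserting $p=q=\tau$ with $1/\tau=\alpha/d+1/2$ gives the result for the adaptivity scale, which governs best $n$-term approximation in $L_2(\Gamma)$.

\begin{corollary}
Let $D=D^\Psi<D^\Phi$, $\alpha\ge0$, and $1/\tau=\alpha/d+1/2$. Then
\begin{align*}
B^\alpha_{\Psi,\tau}(L_\tau(\Gamma))\hookrightarrow B^\alpha_{\Phi,\tau}(L_\tau(\Gamma))&\quad\Longleftrightarrow\quad(d-1)\alpha<d(D-1/2),\\
B^\alpha_{\Phi,\tau}(L_\tau(\Gamma))\hookrightarrow B^\alpha_{\Psi,\tau}(L_\tau(\Gamma))&\quad\Longleftrightarrow\quad\alpha<D .
\end{align*}
If $d\le2D$, and in particular on surfaces, the two spaces coincide exactly for $\alpha<D$.
\end{corollary}

\begin{remark}\label{rem:correction}
For $p\le2$, Theorem~\ref{thm:main} contains \cite[Thm.~4.3]{W}. For $p>2$ and $D=D^\Psi<D^\Phi$, the range \eqref{eq:old} includes the interval $D-1+1/p\le\alpha<D-1/2$, where the spaces are different. For example, let $d=2$, $D^\Psi=2$, $D^\Phi=4$, $p=4$, and $\alpha=4/3$. A bilinear dyadic hat function inside a patch has a finite $\Psi$-expansion. But cubic splines approximate it in $L_4$ no better than at the rate $2^{-5j/4}$, so it does not belong to $\BPhi$.

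The discrepancy comes from Step 3 in the proof of \cite[Thm.~4.2]{W}. There an inverse inequality in $H^s$ for a wavelet of level $k$ is applied on cubes of side length $2^{-j}$ with $j\ge k$. For $s>D-1$ it does not hold uniformly on cubes which cross a knot hyperplane.\hfill$\square$
\end{remark}

\section{Appendix}\label{sect:appendix}

\subsection{Auxiliary assertions}

Both lemmas in this subsection are standard.

\begin{lemma}\label{lem:hardy}
Let $\delta,\mu>0$ and $0<q\le\infty$. If non-negative sequences satisfy $y_j^\mu\le\sum_k(2^{-\delta|j-k|}x_k)^\mu$ for all $j$, then $\|y\|_{\ell_q}\lesssim\|x\|_{\ell_q}$.
\end{lemma}

\begin{proof}
If $q\ge\mu$, use Young's inequality in $\ell_{q/\mu}$. Otherwise $y_j^q\le\sum_k2^{-\delta q|j-k|}x_k^q$, and we sum over $j$.
\end{proof}

\begin{lemma}\label{lem:series}
For $\alpha>0$ we have $\|u\mid\A(X)\|\sim\inf\|(2^{k\alpha}\|g_k\|_p)_k\|_{\ell_q}$, where the infimum runs over all representations $u=\sum_kg_k$ in $L_p(\Gamma)$ with $g_k\in X_k$.
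\end{lemma}

\begin{proof}
For one inequality take differences of consecutive best approximations. For the other, use $\|u\|_p^\mu\le\sum_k\|g_k\|_p^\mu$ and $E(u,X_j)^\mu\le\sum_{k>j}\|g_k\|_p^\mu$ together with Lemma~\ref{lem:hardy}.
\end{proof}

\subsection{Proofs}\label{sect:proofs}

\begin{proof}[Proof (of Lemma~\ref{lem:glue})]
\emph{Step 1.}
We claim that any two patches containing a point $y$ are joined by a chain of patches in which consecutive members share a facet containing $y$. Take a connected open neighborhood $U$ of $y$ which meets only patches and faces that contain $y$. A connected $d$-manifold is not separated by a set of dimension at most $d-2$ \cite[Ch.~IV]{HW41}. So $U$ stays connected when all faces of such dimensions are removed. If the claim were false, the patches would split the remaining set into two disjoint, non-empty, relatively closed parts.

\emph{Step 2.}
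Let $c_{i,y}$ be the coefficients of $s$. By the analogue of \eqref{eq:stable} on facets,
\begin{equation}\label{eq:theta}
\theta(s)^p\sim2^{-j(d-1)}\sum_{F\in\F}\sum_{y\in F}|c_{i,y}-c_{i',y}|^p ,
\end{equation}
where $F=\Gamma_i\cap\Gamma_{i'}$, and $c_{i',y}$ is replaced by $0$ if $F\subseteq\Dir$. Hence $\theta(s)=\theta(s-v)\lesssim2^{j/p}\|s-v\|_p$ for every $v\in S_j^D$.

For the converse we adjust the coefficients on the patch boundaries, as is customary for nonconforming finite elements. Put $c_y:=0$ if $y\in\Dir$. Otherwise let $c_y$ be any one of the numbers $c_{i,y}$. These coefficients define some $v\in S_j^D$. By Step 1, each $c_{i,y}-c_y$ is, up to signs, a sum of at most $N$ of the differences in \eqref{eq:theta} that belong to $y$. So \eqref{eq:stable} gives $\|s-v\|_p^p\lesssim2^{-j}\theta(s)^p$.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:rate})]
\emph{Step 1 (upper bound).}
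We work on one patch. For a cell $K$, let $\omega_K$ be the box formed by the cells of the same level and patch which are at most $D'$ layers away from $K$. The usual tensor product quasi-interpolant $Q_j$ of order $D'$ satisfies
\[
\|g-Q_jg\|_{L_\infty(K)}\lesssim\inf_P\|g-P\|_{L_\infty(\omega_K)},\qquad K\in\T_j,
\]
where $P$ runs through the polynomials of degree less than $D'$ in each variable \cite[Ch.~12]{Sch07}.

Let $K\subseteq L\in\T_k$ and $n:=\min\{D-1,D'\}$. We have $g\in W^{n}_\infty(\square)$. By \eqref{eq:markov}, its derivatives of order $n$ are $\lesssim2^{kn}\|g\|_{L_\infty(\omega_L)}$ on $\omega_L\supseteq\omega_K$. Taylor's formula (or $P=0$, if $n=0$) gives
\[
\|g-Q_jg\|_{L_\infty(K)}\lesssim2^{-(j-k)n}\|g\|_{L_\infty(\omega_L)}.
\]
If $D>D'$, then $n=\beta$. If $D<D'$, then $n=\beta-1/p$, and the error vanishes on $K$ whenever $\omega_K\subseteq L$. The other cells $K\subseteq L$ have total measure $\lesssim2^{k-j}|L|$. In both cases, using \eqref{eq:markov} once more,
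\[
\|g-Q_jg\|_p^p\lesssim2^{-(j-k)\beta p}\sum_{L\in\T_k}|L|\,\|g\|^p_{L_\infty(\omega_L)}\lesssim2^{-(j-k)\beta p}\|g\|_p^p .
\]

\emph{Step 2 (lower bound).}
On $[-1,1]\times[0,1]^{d-1}$ the function $\varphi$ is a positive multiple of $(x_1)_+^{D-1}(x_2\cdots x_d)^{D-1}$, where $x_+^0$ means the Heaviside function. By Fubini's theorem it suffices to show that $\|x_+^{D-1}-s\|_{L_p(-1,1)}\gtrsim h^\beta$ for univariate splines $s$ of order $D'$ with simple knots in $h\Z$, $h:=2^{-l}$.

Let $D<D'$. The splines of order $D'$ on $[-1,1]$ with the single simple knot $0$ form a finite-dimensional space of $C^{D-1}$ functions. It has positive distance from $x_+^{D-1}$. Scaling gives $\|x_+^{D-1}-s\|_{L_p(-h,h)}\gtrsim h^{D-1+1/p}$.

Let $D>D'$. On each knot interval $I\subseteq[0,1]$, the $D'$th derivative of the polynomial $x^{D-1}-s$ is a fixed non-zero multiple of $x^{D-1-D'}$. By \eqref{eq:markov}, $\|x^{D-1}-s\|_{L_p(I)}\gtrsim h^{D'}\|x^{D-1-D'}\|_{L_p(I)}$. Summing the $p$th powers over $I$ completes the proof.
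\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:examples})]
Properties (W1) and (W2) are established in \cite{DS99,HS06,CTU99,CTU00}; see also \cite[Sect.~3.2]{W}. Wavelets at distance $\gtrsim2^{-j}$ from the patch boundaries have at least one vanishing moment, except for the scaling functions on level $0$. So (W4) holds after enlarging $C$.

It remains to check (W3). In all three constructions $V_j$, $j\ge1$, consists of the functions which lie patchwise in the $d$-fold tensor product of a univariate space $Y_l$ and, for $D\ge2$, are continuous and vanish on $\Dir$. Here $l-j$ is a fixed offset. As in \cite{DKU99}, $Y_l$ is spanned by interior cardinal B-splines with knots in $2^{-l}\Z$ and by boundary functions. The latter span the B-spline expansions of the polynomials of degree less than $D$, truncated after a fixed number of terms at either end point. Later changes of the boundary basis functions do not affect this span.

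Hence $V_j\subseteq S_l^D$. Moreover, there is a fixed $n$ such that $Y_l$ contains every spline of order $D$ with simple knots in $2^{-l}\Z$ which is a polynomial on $[0,2^{n-l}]$ and on $[1-2^{n-l},1]$. For $l\ge n$ this includes all splines with simple knots in $2^{n-l}\Z$. Thus $S^D_{l-n}\subseteq V_j$, and (W3) follows.
\end{proof}

\end{document}
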